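\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Kod}{\operatorname{Kod}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\hf}{\hat{f}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Kodaira classification of Hirzebruch--Kummer covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

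\begin{document}

\begin{abstract}
We determine the Kodaira dimension of the Hirzebruch--Kummer cover of projective space branched along a hyperplane arrangement, for every arrangement, every exponent $q$ and every dimension. These covers are the varieties defined by systems of diagonal equations of degree $q$, with no genericity assumption on the coefficients. We show that the cover is uniruled if and only if its $q$-th plurigenus vanishes, and that this happens precisely when some partition of the hyperplanes violates an explicit rank inequality. In the remaining cases we give a closed formula for the Kodaira dimension in terms of the partitions attaining equality. We also describe the Iitaka fibration and the maximal rationally connected fibration. In particular, the Kodaira dimension depends only on the matroid of the arrangement, and each arrangement has at most one exponent of intermediate type.
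\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The place of a smooth complete intersection in the birational classification can be read from the degrees of its equations. For a singular one the degrees give only an upper bound for the Kodaira dimension. Non-canonical singularities impose conditions on pluricanonical forms, and one has to decide how many forms satisfy all of these conditions at once.

In this paper we solve this problem for systems of diagonal equations. Let $V$ be a complex vector space of dimension $r$ and let $\cA$ be an arrangement of $n$ distinct hyperplanes in $\pp(V)$, given by linear forms $\ell_i$, $i\in E$, that span $V^*$. For an integer $q\geq2$, the \emph{Hirzebruch--Kummer cover} $X_q(\cA)$ is a smooth projective model of the field
\[
\cc(\pp(V))\left(\sqrt[q]{\ell_i/\ell_j}\;:\;i,j\in E\right).
\]
It has dimension $r-1$ and degree $q^{n-1}$ over $\pp(V)$. It is birational to the subvariety of the torus of $\pp^{n-1}$ cut out by the equations $\sum c_ix_i^q=0$, where $\sum c_i\ell_i=0$ runs through the linear relations among the forms. Every system of diagonal equations of degree $q$ in which each non-zero linear combination involves at least three variables arises in this way.

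For arrangements of lines these covers were introduced by Hirzebruch \cite{Hi}, who located them in the Enriques--Kodaira classification; see also \cite{BHH}. Non-negativity of their Kodaira dimension is what allows the Bogomolov--Miyaoka--Yau inequality to be applied to line arrangements, cf.\ \cite{Po}. Covers of $\pp^3$ were studied by Hunt \cite{Hu}. In arbitrary dimension, the Kodaira dimension of a non-degenerate hypersurface in a torus is known by work of Ishii and Batyrev \cite{Is, Ba}, but among Kummer covers this applies directly only to a single Fermat equation. To our knowledge no classification valid for all arrangements in all dimensions has been available. Nor is it clear in advance that the answer should be combinatorial. Pluricanonical forms correspond to polynomials with prescribed multiplicities along a configuration of linear spaces, and such interpolation problems are in general sensitive to the position of the spaces.

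The answer turns out to be governed by partitions. For $F\subset E$ let $\rk F$ be the dimension of the span of the $\ell_i$ with $i\in F$. For a partition $P=\{F_1,\ldots,F_k\}$ of $E$ into non-empty blocks put
\[
e(P)=\sum_{j=1}^k\rk F_j-r\qquad\text{and}\qquad d(P)=q\,e(P)-k.
\]
We call $\cA$ \emph{solid} (for the exponent $q$) if $d(P)\geq0$ for every partition with at least two blocks. Our first result is the following.

\begin{theorem}\label{thm1}
For every arrangement $\cA$ and every $q\geq2$ the following are equivalent:
\begin{enumerate}
\item $X_q(\cA)$ is not uniruled;
\item $\Kod\left(X_q(\cA)\right)\geq0$;
\item the $q$-th plurigenus of $X_q(\cA)$ is non-zero;
\item $\cA$ is solid.
\end{enumerate}
\end{theorem}

The plurigenus in (3) does not depend on the dimension. For $q\geq3$ no earlier plurigenus would suffice, by Example \ref{ex:index}.

Suppose that $\cA$ is solid. A partition $P$ is \emph{tight} if $d(P)=0$. A \emph{polygon} is a tight partition with at least three blocks that has no tight proper refinement. Our main result completes the classification.

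\begin{theorem}\label{thm2}
If $\cA$ is solid, then
\[
\Kod\left(X_q(\cA)\right)=r-1-\sum_{P\text{ polygon}}\left(\frac{q-1}{q}\,|P|-1\right).
\]
Each summand is a positive integer, so $X_q(\cA)$ is of general type if and only if there is no tight partition with at least three blocks. The general fibre of the Iitaka fibration maps onto a linear subspace of $\pp(V)$.
\end{theorem}

The uniruled covers can be described just as precisely. A non-empty subset $F\subset E$ defines an arrangement $\cA_F$ in a projective space of dimension $\rk F-1$, and we call $F$ solid if $\cA_F$ is solid.

\begin{theorem}\label{thm3}
The maximal solid subsets $F_1,\ldots,F_k$ form a partition of $E$, and the natural map
\[
X_q(\cA)\dashrightarrow X_q(\cA_{F_1})\times\cdots\times X_q(\cA_{F_k})
\]
is the maximal rationally connected fibration. In particular, $X_q(\cA)$ is rationally connected if and only if $(q-1)|F|<q\rk F$ for every non-empty $F\subset E$.
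\end{theorem}

In terms of equations, the last condition says that for every $j\geq 1$, any $j$ independent linear combinations of the equations together involve more than $qj$ variables.

There is no natural map between the covers of exponents $q$ and $q+1$. Nevertheless the Kodaira dimension is monotone in $q$, and it passes from negative to maximal in at most two steps. Recall that $\cA$ is \emph{irreducible} if $e(P)>0$ for all partitions with at least two blocks. By Theorem \ref{thm1}, all covers of a reducible arrangement are uniruled.

\begin{corollary}\label{cor1}
The Kodaira dimension of $X_q(\cA)$ depends only on $q$ and the matroid of $\cA$. Suppose that $\cA$ is irreducible and $r\geq2$, and let $\tau$ be the maximum of $|P|/e(P)$ over the partitions with at least two blocks. Then $X_q(\cA)$ is uniruled if and only if $q<\tau$, and it is of general type if $q>\tau$. Moreover $\tau\leq r+1$, with equality only for $r+1$ hyperplanes in general position.
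\end{corollary}

For graphic arrangements and $q=2$ our conditions are familiar from the rigidity theory of frameworks. A connected simple graph $\mathsf G$ defines the arrangement $\cA_{\mathsf G}$ of the forms $z_a-z_b$, one for each edge $ab$.

\begin{corollary}\label{cor2}
The variety $X_2(\cA_{\mathsf G})$ is rationally connected if and only if the edges of $\mathsf G$ are independent in the generic rigidity matroid of the plane. It has non-negative Kodaira dimension if and only if the rigidity matroid of $\mathsf G$ is connected. For a $3$-connected graph the latter holds if and only if $\mathsf G$ is generically globally rigid in the plane.
\end{corollary}

We now describe the proofs. Over the wonderful model $W$ of the arrangement the cover is smooth and ramified to order $q$ along the entire boundary $B$. Its canonical class is therefore the pullback of $D=K_W+(1-\frac1q)B$. We bound the Iitaka dimension of $D$ from below by finding an effective representative in which as few boundary coefficients as possible vanish, and from above by nef curves on which $D$ has degree zero. A two-sided estimate of this kind is used by Barros and Mullane \cite{BM} for moduli spaces of pointed hyperelliptic curves, where the base is a symmetric quotient of $\overline{\mathrm M}_{0,n}$.

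Our nef curves are lines. A line in $\pp(V)$ partitions the hyperplanes according to the point at which it meets them, and each polygon is realised by a family of lines covering $\pp(V)$.

The lower bound is the main difficulty. An arbitrary arrangement has no symmetry, and effective representatives of $D$ need not be supported on the boundary. We construct them by induction. Every solid arrangement can be cut into solid blocks in such a way that the product of pluricanonical forms for the blocks becomes a pluricanonical form for $\cA$ after multiplication by suitable linear forms. For a block $F$, the form is taken from the intersection of the spans of $F$ and $E\setminus F$, and it usually does not belong to $\cA$. By varying these linear forms we make the coefficient of every boundary divisor positive, apart from those met by our nef curves.

The combinatorics behind this construction is that of the Dilworth truncation of $q\cdot\rk-1$, see \cite[Ch.\ 48]{Sch}. Solidity is connectedness of this truncation. Our polygons, and the non-crossing property that we prove for them, are modelled on the polygons in the decomposition theory of Cunningham and Edmonds \cite{CE}.

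\subsection*{Outline}
Section \ref{sec:can} computes the canonical class and translates the construction of pluricanonical forms into linear inequalities. Section \ref{sec:comb} contains the combinatorics. Section \ref{sec:fib} studies the fibrations and nef curves attached to partitions, and Section \ref{sec:glue} constructs pluricanonical forms. The three theorems and the two corollaries are proved in Section \ref{sec:kod}. Section \ref{sec:ex} gives examples.

\subsection*{Conventions}
The ground field is $\cc$ and the exponent $q\geq2$ is fixed. For $F\subset E$ we write $\spn F\subset V^*$ for the span of the $\ell_i$ with $i\in F$, so that $\cA_F$ is an arrangement in $\pp(\spn F^*)$. Every notion defined for $E$ applies to a non-empty subset $F$ through $\cA_F$. A \emph{flat} is a subset $G$ with $\varnothing\neq G\neq E$ such that $\ell_i\in\spn G$ implies $i\in G$. Thus flats are always non-empty and proper. The zero locus of $\spn G$ is denoted by $L_G\subset\pp(V)$. Throughout,
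\[
f(F)=q\rk F-1,\qquad\text{so that}\qquad d(P)=\sum_{F\in P}f(F)-qr .
\]
The bracket $[\,\cdot\,]$ equals $1$ if the enclosed statement holds and $0$ otherwise. The Iitaka dimension of a $\qq$-divisor $D$ on $W$ is written $\kappa(W,D)$.

\section{The canonical class of a Kummer cover}\label{sec:can}

Let $W\to\pp(V)$ be obtained by blowing up the strict transforms of the $L_G$, for all flats $G$, in order of increasing dimension. By \cite{DP} the preimage of the arrangement is a simple normal crossing divisor $B=\sum_GB_G$, and a collection of its components meets if and only if the corresponding flats form a chain. The order of vanishing along $B_G$ is the multiplicity at the generic point of $L_G$. Put
\[
D=K_W+\left(1-\frac1q\right)B .
\]

\begin{proposition}\label{prop:can}
The normalisation $\pi:X\to W$ of $W$ in the function field of $X_q(\cA)$ is smooth, and $K_X=\pi^*D$. In particular $\Kod(X_q(\cA))=\kappa(W,D)$.
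\end{proposition}

\begin{proof}
Consider a point of $W$ lying on exactly the components indexed by $G_1\subsetneq\cdots\subsetneq G_s$. Put $G_0=\varnothing$ and $G_{s+1}=E$, and choose $i_a\in G_a\setminus G_{a-1}$ for $1\leq a\leq s+1$. The order of $\ell_i/\ell_j$ along $B_G$ is $[i\in G]-[j\in G]$. Hence $z_a=\ell_{i_a}/\ell_{i_{a+1}}$ is a local equation for $B_{G_a}$, and every $\ell_i/\ell_j$ is a unit times a Laurent monomial in $z_1,\ldots,z_s$. Over a small analytic neighbourhood, $X$ is therefore a disjoint union of copies of the cover $z_a=t_a^q$. This gives smoothness and the formula for $K_X$. Iitaka dimension is preserved by pullback under a finite surjective morphism \cite[Thm.\ 5.13]{U}.
\end{proof}

\begin{lemma}\label{lem:sections}
For $m\geq1$, the space $H^0(W,mqD)$ is identified with the space of homogeneous rational functions $g$ of degree $-mqr$ on $V$ that are regular away from the arrangement and satisfy
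\[
\mult_{L_G}g\geq-mf(G)\qquad\text{for every flat }G .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the contraction of a constant volume form on $V$ with the Euler vector field. The rational $mq$-canonical forms on $\pp(V)$ are the $g\,\Omega^{\otimes mq}$ with $g$ homogeneous of degree $-mqr$. The order of such a form along $B_G$ is $\mult_{L_G}g+mq(\rk G-1)$, and it is required to be at least $-m(q-1)$.
\end{proof}

All the sections that we construct are products of linear forms, so it is convenient to record only their exponents. We consider finitely supported $\qq$-valued functions $w$ on the set of non-zero linear forms up to scalar. We write $w(U)$ for the sum of the values of $w$ on a subspace $U\subset V^*$, and $\delta_h$ for the indicator function of $h$.

\begin{definition}
Such a function $w$ is a \emph{canonical weight} for $E$ if
\begin{enumerate}
\item[(W1)] $w(h)\geq0$ unless $h$ is proportional to some $\ell_i$ with $i\in E$,
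\item[(W2)] $w(V^*)=-qr$,
\item[(W3)] $\sigma_G(w):=w(\spn G)+f(G)\geq0$ for every flat $G$.
\end{enumerate}
\end{definition}

Canonical weights form a convex set. If $w$ is a canonical weight and $mw$ is integral, then Lemma \ref{lem:sections} gives
\begin{equation}\label{eq:section}
\prod_hh^{mw(h)}\in H^0(W,mqD),
\end{equation}
and this section vanishes to order $m\sigma_G(w)$ along $B_G$.

At the other extreme, call an arrangement \emph{sparse} if $f(F)\geq(q-1)|F|$ for every non-empty subset $F$.

\begin{proposition}\label{prop:sparse}
If $\cA$ is sparse, then $X_q(\cA)$ is rationally connected.
\end{proposition}

\begin{proof}
Let $\Delta$ be the sum of the hyperplanes, each with coefficient $1-\frac1q$. The log discrepancy of $B_G$ for the pair $(\pp(V),\Delta)$ is $\rk G-(1-\frac1q)|G|>0$. As $W$ is a log resolution, the pair is klt. The inequality for $F=E$ shows that $-(K_{\pp(V)}+\Delta)$ is ample. Let $Y$ be the normalisation of $\pp(V)$ in the function field of $X_q(\cA)$. Then $K_Y$ is the pullback of $K_{\pp(V)}+\Delta$, so $Y$ is a klt Fano variety \cite[Prop.\ 5.20]{KM}. Such a variety is rationally connected \cite{Zh}.
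\end{proof}

\section{Solid sets and tight partitions}\label{sec:comb}

For $A\subset E$ let $\hf(A)$ be the minimum of $\sum f(A_j)$ over all partitions of $A$ into non-empty sets $A_j$, with $\hf(\varnothing)=0$. This is the Dilworth truncation of the submodular function $f$, and it is again submodular \cite[\S48.2]{Sch}:
\[
\hf(A)+\hf(A')\geq\hf(A\cup A')+\hf(A\cap A').
\]
For disjoint sets put
\[
\sqcap(A,A')=\hf(A)+\hf(A')-\hf(A\cup A')\geq0 .
\]
By submodularity this number does not decrease when either argument is enlarged.

A non-empty set $A$ is solid exactly when $\sum f(A_j)>f(A)$ for every partition of $A$ with at least two blocks. In that case $\sqcap(A',A\setminus A')\geq1$ whenever $\varnothing\neq A'\subsetneq A$. Singletons are solid. We call a non-empty set $A$ \emph{rigid} if $\hf(A)=f(A)$, so solid sets are rigid. Note that
\begin{equation}\label{eq:connected}
\spn{A'}\cap\spn{A\setminus A'}\neq0\qquad\text{if $A$ is rigid and }\varnothing\neq A'\subsetneq A,
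\end{equation}
since otherwise $f(A')+f(A\setminus A')=f(A)-1$.

Let $P=\{F_1,\ldots,F_k\}$ be a family of disjoint non-empty sets, which we identify with its index set. For $J\subset P$ write
\[
F_J=\bigcup_{j\in J}F_j\qquad\text{and}\qquad e(J)=\sum_{j\in J}\rk F_j-\rk F_J .
\]
We call $J$ \emph{independent} if $\hf(F_J)=\sum_{j\in J}f(F_j)$. A subfamily of an independent family is independent. Since $\sum_{j\in J}f(F_j)-f(F_J)=qe(J)-|J|+1$, we have
\begin{equation}\label{eq:indep}
qe(J)\leq|J|-1\qquad\text{if $J$ is non-empty and independent,}
\end{equation}
with equality if and only if $F_J$ is rigid.

\begin{lemma}\label{lem:components}
The maximal solid subsets of a set $A\subset E$ form an independent partition of $A$.
\end{lemma}

\begin{proof}
Among the partitions of $A$ that attain $\hf(A)$, take one with the largest number of blocks. It is independent and its blocks are solid. For each block $F$ we have $\sqcap(F,A\setminus F)=0$. By monotonicity of $\sqcap$, no solid subset of $A$ meets both $F$ and $A\setminus F$.
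\end{proof}

We refer to these sets as the \emph{components} of $A$. \emph{For the rest of this section $E$ is solid.} Thus $\hf(E)=qr-1$. A subset of $E$ is called \emph{special} if it is a block of a tight partition with at least three blocks.

\begin{lemma}\label{lem:tight}
Let $P$ be a tight partition.
\begin{enumerate}
\item Every proper subfamily of $P$ is independent. In particular the blocks are rigid.
\item If $|P|\geq3$, then the spans of any two blocks meet only in $0$. In particular special sets are flats.
\item If $|P|\geq 3$, then $P$ is a polygon if and only if its blocks are solid.
\end{enumerate}
Moreover, every special flat $G$ has the form $G=F_J$ for a polygon $P$ and a subfamily $J\subset P$ such that $\{G\}\cup(P\setminus J)$ is tight and has at least three blocks.
\end{lemma}

\begin{proof}
If a proper subfamily $J$ were not independent, replacing it by an optimal partition of $F_J$ would give a partition with at least two blocks and $d<0$. This proves (1), and (2) is \eqref{eq:indep} for $|J|=2$. Splitting a solid block increases $d$, while splitting a rigid block into its components preserves $d$. This proves (3). For the last assertion, take a tight partition with at least three blocks that contains $G$, and split every block into its components.
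\end{proof}

The induction in Section \ref{sec:glue} needs a partition to work with even when there is no polygon. Call a partition $P$ of $E$ \emph{admissible} if it has at least two blocks, its blocks are solid, its proper subfamilies are independent, and $d(P)\leq q-2$. Polygons are admissible by Lemma \ref{lem:tight}.

\begin{lemma}\label{lem:admissible}
If $|E|\geq2$, then $E$ has an admissible partition.
\end{lemma}

\begin{proof}
Let $F$ be maximal among the proper solid subsets of $E$, and let $P$ consist of $F$ and the components of $E\setminus F$. If $F\subset A\subsetneq E$, then $F$ is a component of $A$, and so
\[
\hf(A)=f(F)+\hf(A\setminus F).
\]
The components of $E\setminus F$ are independent, so this shows that every proper subfamily of $P$ is independent. Now take $a\notin F$ and $A=E\setminus\{a\}$. Since $f(\{a\})=q-1$, we get
\[
qr+d(P)=f(F)+\hf(E\setminus F)\leq f(F)+\hf(A\setminus F)+q-1=\hf(A)+q-1\leq qr+q-2 .\qedhere
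\]
\end{proof}

\subsection{Polygons do not cross}
Put $\lambda(A)=\sqcap(A,E\setminus A)$. This function is submodular, and $\lambda(A)\geq1$ for $\varnothing\neq A\neq E$. Hence
\begin{equation}\label{eq:uncross}
\lambda(A)=\lambda(A')=1,\quad A\cap A'\neq\varnothing,\quad A\cup A'\neq E\qquad\Longrightarrow\qquad\lambda(A\cap A')=1 .
\end{equation}
If $A$ is a non-empty proper union of blocks of a tight partition, then $\hf(A)+\hf(E\setminus A)\leq qr$, and so $\lambda(A)=1$.

\begin{lemma}\label{lem:noncrossing}
Let $P$ be a polygon and let $S\subset E$ satisfy $\lambda(S)=1$. Then $S$ is a union of blocks of $P$, or $S$ is contained in a block, or $S$ contains the complement of a block.
\end{lemma}

\begin{proof}
Suppose not. Then there is a block $F$ that meets both $S$ and $E\setminus S$, and $E\setminus F$ also meets both. As $E\setminus F$ consists of at least two blocks, we can choose $y\in S\setminus F$ and $z\in E\setminus(S\cup F)$ in different blocks. Let $F'$ be the block containing $y$, and put
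\[
A=S\cap F,\qquad A'=S\cap F',\qquad Z=E\setminus(A\cup A').
\]
The element $z$ lies outside $S\cup F\cup F'$. Applying \eqref{eq:uncross} to $S$ and $F'$, and to $S$ and $F\cup F'$, gives $\lambda(A')=\lambda(Z)=1$. On the other hand
\[
\sqcap(A,A')+\lambda(Z)=\hf(A)+\hf(A')+\hf(Z)-\hf(E)=\sqcap(A,Z)+\lambda(A').
\]
Therefore
\[
\sqcap(F,F')\geq\sqcap(A,A')=\sqcap(A,Z)\geq\sqcap(A,F\setminus A)\geq1,
\]
because $F$ is solid. But $\sqcap(F,F')=0$ by Lemma \ref{lem:tight}(1).
\end{proof}

\begin{corollary}\label{cor:twopolygons}
If $P$ and $Q$ are distinct polygons, then $F\cup R=E$ for some $F\in P$ and $R\in Q$.
\end{corollary}

\begin{proof}
A block of $Q$ is solid, so by Lemma \ref{lem:tight}(1) it is not a union of two or more blocks of $P$. If the conclusion fails, Lemma \ref{lem:noncrossing} shows that $Q$ refines $P$. By symmetry $P=Q$.
\end{proof}

The next alternative is what will allow us to move a linear factor of a pluricanonical form.

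\begin{proposition}\label{prop:alternative}
Let $G$ be a special flat and let $\Gamma\subset V^*$ be a non-zero subspace. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a tight partition with at least three blocks in which $G$ is a block and the span of some block contains $\Gamma$.
\item[(b)] There is a non-zero $h\in\spn G$ that lies in $\spn{G'}$ for every special flat $G'$ with $\Gamma\subset\spn{G'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=F_J$ for a polygon $P$ as in Lemma \ref{lem:tight}, and assume that (a) fails. Then $\Gamma$ is not contained in the span of a block of $P$, since otherwise $\{G\}\cup(P\setminus J)$ would satisfy (a). Let $\mathcal R$ be the set of non-empty proper subfamilies $I\subset P$ such that $F_I$ is rigid and $\Gamma\subset\spn{F_I}$. By Lemma \ref{lem:noncrossing}, a special flat whose span contains $\Gamma$ either equals $F_I$ for some $I\in\mathcal R$, or contains $E\setminus F$ for some $F\in P$. So it suffices to find a non-zero $h\in\spn G$ with
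\begin{equation}\label{eq:goal}
h\in\spn{F_I}\text{ for all minimal }I\in\mathcal R\qquad\text{and}\qquad h\in\spn{E\setminus F}\text{ for all }F\in P .
\end{equation}

We claim that $I\cap I'\in\mathcal R$ whenever $I,I'\in\mathcal R$ and $I\cup I'\neq P$. Put
\[
c=\dim\left(\spn{F_I}\cap\spn{F_{I'}}\right)-\rk F_{I\cap I'}\geq0 .
\]
With $f(\varnothing)=-1$ we have $f(F_I)+f(F_{I'})=f(F_{I\cup I'})+f(F_{I\cap I'})+qc$. By rigidity and Lemma \ref{lem:tight}(1) the left side equals $\hf(F_{I\cup I'})+\hf(F_{I\cap I'})$. Thus
\[
(f-\hf)(F_{I\cup I'})+(f-\hf)(F_{I\cap I'})+qc=0 .
\]
If $I\cap I'$ were empty, the middle term would be $-1$ and $c\geq\dim\Gamma\geq1$, which is impossible as $q\geq2$. So all three terms are non-negative and hence zero. This proves the claim.

Let $I_1,\ldots,I_m$ be the minimal members of $\mathcal R$, where $m=0$ is allowed. By the claim their complements $C_a=P\setminus I_a$ are pairwise disjoint. If some $j\in J$ lies in no $C_a$, then any non-zero $h\in\spn{F_j}\cap\spn{E\setminus F_j}$ lies in $\spn G$ and satisfies \eqref{eq:goal}, and such an $h$ exists by \eqref{eq:connected}.

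Otherwise we may assume that $J$ meets $C_1$. We cannot have $J\subsetneq C_1$, because then $\{G,F_{I_1}\}\cup(C_1\setminus J)$ would satisfy (a). If $J=C_1$, apply \eqref{eq:connected} to $F_{C_1}\subset E$. If $J\not\subset C_1$, apply it to $F_{J\cap C_1}\subset G$. In both cases we obtain a non-zero
\[
h\in\spn G\cap\spn{F_{C_1}}\cap\spn{F_{I_1}}.
\]
This $h$ satisfies \eqref{eq:goal}, since $C_1\subset I_a$ for $a\neq1$ and every block of $P$ is disjoint from $F_{C_1}$ or from $F_{I_1}$.
\end{proof}

\section{Fibrations and nef curves}\label{sec:fib}

Let $\cA$ be any arrangement and let $P=\{F_1,\ldots,F_k\}$ be a partition of $E$. The space of relations
\[
R(P)=\Big\{(\rho_1,\ldots,\rho_k)\in\bigoplus_j\spn{F_j}\;\Big|\;\sum_j\rho_j=0\Big\}
\]
has dimension $e(P)$, and the subspace $R(J)$ of relations supported on $J\subset P$ has dimension $e(J)$. The image of $R(P)$ in the $j$-th summand is
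\[
\Gamma_j=\spn{F_j}\cap\spn{E\setminus F_j},
\]
which in matroid theory is called the \emph{guts} of $F_j$. Observe that
\begin{equation}\label{eq:guts}
\Gamma_j\subset\spn{E\setminus F_l}\qquad\text{for all }j\text{ and }l .
\end{equation}

Put $V_j=\spn{F_j}^*$. Restriction identifies $V$ with the annihilator of $R(P)$ in $\bigoplus V_j$. For $v=(v_j)\in\bigoplus V_j$ let
\[
S_P(v)=\Big\{s\in\cc^k\;\Big|\;\sum_js_j\rho_j(v_j)=0\text{ for all }\rho\in R(P)\Big\}.
\]
This is the set of $s$ for which $s\cdot v:=(s_jv_j)_j$ lies in $V$. Forgetting the relative scaling of the $k$ groups of variables defines a rational map
\[
p_P:X_q(\cA)\dashrightarrow\prod_jX_q(\cA_{F_j}).
\]
On the torus models, its fibre over a point lying above $([v_1],\ldots,[v_k])$ is
\begin{equation}\label{eq:fibre}
\left\{t\in(\cc^*)^k/\cc^*\;\big|\;(t_1^q,\ldots,t_k^q)\in S_P(v)\right\}.
\end{equation}

We use the following form of Rado's theorem \cite{Ra, Pe}. Let $Q_j$, $j\in I$, be finitely many subspaces of a finite-dimensional vector space. Then general vectors, one from each $Q_j$, span a space of dimension $\min_{I'\subset I}\big(\dim\sum_{j\in I'}Q_j+|I\setminus I'|\big)$.

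\begin{lemma}\label{lem:fibre}
Suppose that $qe(P)\leq k$ and that $qe(J)\leq|J|-1$ for all non-empty proper $J\subset P$. Let $v\in\bigoplus V_j$ be general. Then $\dim S_P(v)=k-e(P)$. Moreover, for every non-empty $J\subset P$ with $qe(J)\leq|J|-1$, the rank $r_J$ of the coordinate functions $s_j$, $j\in J$, on $S_P(v)$ satisfies
\[
qr_J-1\geq(q-1)|J| .
\]
In particular $r_J=|J|$ for such $J$ when $|J|\leq2$.
\end{lemma}

\begin{proof}
For $J\subset P$ let $N_J=\{\rho\in R(P)\mid\rho_j(v_j)=0\text{ for all }j\notin J\}$. Apply Rado's theorem to the images $Q_j$ of the spaces $V_j$, $j\notin J$, in $R(P)^*$. The annihilator of $\sum_{j\notin J'}Q_j$ is $R(J')$, so
\[
\dim N_J=\max_{J\subset J'\subset P}\big(e(J')-|J'\setminus J|\big).
\]
We have $qe(J')\leq|J'|$ for all $J'$, and therefore $N_\varnothing=0$. Thus $\rho\mapsto(\rho_j(v_j))_j$ is injective, which gives $\dim S_P(v)=k-e(P)$ and $r_J=|J|-\dim N_J$. If $J'\supsetneq J$, then
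\[
q\big(e(J')-|J'\setminus J|\big)\leq|J|-(q-1)|J'\setminus J|\leq|J|-1 ,
\]
and for $J'=J$ the same bound is assumed. Hence $q\dim N_J\leq|J|-1$, as required.
\end{proof}

\begin{proposition}\label{prop:rcfibres}
Let $P$ be the partition of $E$ into its components, and suppose that $|P|\geq2$. Then $p_P$ is dominant, and its general fibre is rationally connected of positive dimension.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:components} and \eqref{eq:indep}, the conclusion of Lemma \ref{lem:fibre} holds for every non-empty $J\subset P$. So for general $v$ the coordinates define a sparse arrangement of $k\geq2$ distinct hyperplanes in $\pp(S_P(v))$. The fibre \eqref{eq:fibre} is birational to the Kummer cover of this arrangement, and Proposition \ref{prop:sparse} applies.
\end{proof}

\begin{proposition}\label{prop:nef}
Let $E$ be solid, let $P$ be a polygon with $k$ blocks, and let $v\in V$ be general. Then $\dim S_P(v)=\frac{q-1}{q}k$, and for every $m$ the restrictions of the elements of $H^0(W,mqD)$ to the linear space $S_P(v)\cdot v$ are all proportional.
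\end{proposition}

\begin{proof}
Lemma \ref{lem:fibre} applies to all non-empty proper $J\subset P$. Since $k\geq3$, for a general point of $\bigoplus V_j$ the coordinate functions on $S_P$ are non-zero and pairwise non-proportional. It follows that $\pp(V)\dashrightarrow\prod\pp(V_j)$ is dominant. The same statements therefore hold for general $v\in V$, and $\dim S_P(v)=k-k/q$.

A general $s\in S_P(v)$ has distinct coordinates. Let $C\subset\pp(V)$ be the line parametrised by $av+b(s\cdot v)$. For $i\in F_j$ the form $\ell_i$ restricts to $(a+bs_j)\ell_i(v)$. So $C$ meets the arrangement in $k$ distinct points $p_1,\ldots,p_k$, and the hyperplanes through $p_j$ are exactly those of $F_j$.

Let $g\in H^0(W,mqD)$. By Lemma \ref{lem:sections}, $g\prod_i\ell_i^{m(q-1)}$ is a polynomial whose multiplicity at every point of $L_{F_j}$ is at least $m\big((q-1)|F_j|-f(F_j)\big)$. Hence $g|_C$ has a pole of order at most $mf(F_j)$ at $p_j$, and no other poles. Its degree is $-mqr=-m\sum f(F_j)$, because $P$ is tight. Thus $g|_C$ is a constant multiple of $\prod_j(a+bs_j)^{-mf(F_j)}$, and the constant is $g(v)$. Setting $(a,b)=(0,1)$ gives
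\[
g(s\cdot v)=g(v)\prod_js_j^{-mf(F_j)}
\]
for general $s\in S_P(v)$, which proves the proposition.
\end{proof}

\section{Gluing pluricanonical forms}\label{sec:glue}

Let $E$ be solid, let $P=\{F_1,\ldots,F_k\}$ be an admissible partition, and write $d=d(P)$, so that $0\leq d\leq q-2$. The guts $\Gamma_j$ are non-zero by \eqref{eq:connected}. Suppose that $w_j$ is a canonical weight for $F_j$, extended by zero outside $\spn{F_j}$. Choose non-zero forms $h_j\in\Gamma_j$ for $1\leq j\leq k$, and one further non-zero form $h_0$ in any one of the $\Gamma_j$. We define
\begin{equation}\label{eq:glue}
w=\sum_{j=1}^k\left(w_j+\delta_{h_j}\right)+d\,\delta_{h_0}.
\end{equation}
For a flat $G$ of $E$ we use the notation
\[
G_j=G\cap F_j,\qquad J=\{j\mid G_j\neq\varnothing\},\qquad N=\{j\mid G_j\neq F_j\},\qquad e_G=\sum_j\rk G_j-\rk G .
\]
Both $J$ and $N$ are non-empty, and $G_j$ is a flat of $F_j$ for $j\in J\cap N$. The number $e_G$ is the dimension of the space $R_G\subset R(J)$ of relations with $\rho_j\in\spn{G_j}$ for all $j$. In particular $e_G\leq e(J)$.

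\begin{proposition}\label{prop:glue}
The function $w$ is a canonical weight for $E$, and for every flat $G$,
\begin{equation}\label{eq:estimate}
\sigma_G(w)\geq\big(|J|-1-qe_G\big)+\sum_{j\in J\cap N}\sigma_{G_j}(w_j)+\sum_{j\in N}\big[h_j\in\spn G\big]+d\,\big[h_0\in\spn G\big].
\end{equation}
\end{proposition}

\begin{proof}
Condition (W1) is clear, and $w(V^*)=-q\sum\rk F_j+k+d=-qr$. Since $G$ is a flat, a form $\ell_i$ with $i\in F_j$ lies in $\spn G$ only if $i\in G_j$. Condition (W1) for $w_j$ then gives $w_j(\spn G)\geq w_j(\spn{G_j})$. Consequently
\[
(w_j+\delta_{h_j})(\spn G)\geq
\begin{cases}
-f(G_j)&\text{if }G_j=F_j,\\
-f(G_j)+\sigma_{G_j}(w_j)+[h_j\in\spn G]&\text{if }\varnothing\neq G_j\neq F_j,\\
{}[h_j\in\spn G]&\text{if }G_j=\varnothing .
\end{cases}
\]
Adding these and using $f(G)-\sum_{j\in J}f(G_j)=|J|-1-qe_G$, we obtain \eqref{eq:estimate}. Only the first term on its right side can be negative, and there are three cases.

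\textbf{Case 1.} $J\neq P$. Then $J$ is independent, so $qe_G\leq qe(J)\leq|J|-1$ by \eqref{eq:indep}.

\textbf{Case 2.} $J=P$ and $e_G<e(P)$. Then the first term is at least $q-1-d\geq1$.

\textbf{Case 3.} $J=P$ and $e_G=e(P)$. Then the first term is $-1-d$. On the other hand $R_G=R(P)$, so $\Gamma_j\subset\spn{G_j}$ for all $j$, and every bracket in \eqref{eq:estimate} equals $1$. Thus
\begin{equation}\label{eq:case3}
\sigma_G(w)\geq|N|-1+\sum_{j\in N}\sigma_{G_j}(w_j)\geq0 .
\end{equation}
This proves (W3).
\end{proof}

The choice $h_j\in\Gamma_j$ was needed only in Case 3, and this leaves some room. Call a canonical weight \emph{interior} if $\sigma_G>0$ for every flat $G$ that is not special.

\begin{lemma}\label{lem:move}
Fix $j$ and suppose that $w_j$ is interior. Let $h\in\spn{F_j}$ be a non-zero form that lies in $\spn{G'}$ for every special flat $G'$ of $F_j$ with $\Gamma_j\subset\spn{G'}$. Then for small rational $\eps>0$ the function $w+\eps(\delta_h-\delta_{h_j})$ is a canonical weight. It satisfies \eqref{eq:estimate} with $[h_j\in\spn G]$ replaced by $(1-\eps)[h_j\in\spn G]+\eps[h\in\spn G]$.
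\end{lemma}

\begin{proof}
Repeat the preceding proof with $(1-\eps)\delta_{h_j}+\eps\delta_h$ in place of $\delta_{h_j}$. Conditions (W1) and (W2), the modified estimate, and Cases 1 and 2 are obtained as before. In Case 3 the bound \eqref{eq:case3} drops, by $\eps$, only when $j\in N$ and $h\notin\spn G$. Since $\Gamma_j\subset\spn{G_j}$, the flat $G_j$ of $F_j$ is then not special. So $\sigma_{G_j}(w_j)>0$, which absorbs the loss.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $Q$ be a tight partition of $F_j$ and let $R\in Q$ satisfy $\Gamma_j\subset\spn R$. Then replacing $R$ by $R\cup(E\setminus F_j)$ gives a tight partition of $E$.
\end{lemma}

\begin{proof}
Both $\spn R$ and $\spn{F_j}$ meet $\spn{E\setminus F_j}$ exactly in $\Gamma_j$. Hence the rank of $R\cup(E\setminus F_j)$ is $\rk R+r-\rk F_j$, and neither $e$ nor the number of blocks changes.
\end{proof}

We come to the main result of this section.

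\begin{theorem}\label{thm:weights}
A solid arrangement has an integer-valued canonical weight, and it has an interior canonical weight.
\end{theorem}

\begin{proof}
We argue by induction on $|E|$. For a single form $\ell$ take $-q\delta_\ell$. If $|E|\geq2$, fix an admissible partition $P$, which exists by Lemma \ref{lem:admissible}. Its blocks are smaller solid sets. If the $w_j$ are integer-valued, so is \eqref{eq:glue}, and this proves the first assertion.

For the second assertion choose the $w_j$ interior, and let $G$ be a flat of $E$ that is not special. By convexity it suffices to find one canonical weight with $\sigma_G>0$.

Suppose first that $J=P$. In Case 2 above we have $\sigma_G(w)\geq1$. In Case 3, the bound \eqref{eq:case3} is positive unless $N=\{j\}$ and $G_j$ is a special flat of $F_j$. But in that situation $\Gamma_j\subset\spn{G_j}$ and $G=G_j\cup(E\setminus F_j)$, so $G$ would be special by Lemma \ref{lem:extend}.

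Now suppose that $J\neq P$, so that all terms in \eqref{eq:estimate} are non-negative. As the $h_j$ may be chosen freely in the $\Gamma_j$, we are done unless
\begin{equation}\label{eq:critical}
qe_G=qe(J)=|J|-1\qquad\text{and}\qquad\Gamma_j\cap\spn G=0\quad\text{for all }j\in N .
\end{equation}
Assume \eqref{eq:critical}. There are two possibilities.

\emph{The sets $J$ and $N$ are disjoint.} Then $G=F_J$. If $d>0$, we take $h_0\in\Gamma_j$ with $j\in J$, and the last term of \eqref{eq:estimate} is positive. We show that $d=0$ is impossible. If $d=0$, then $\{G\}\cup(P\setminus J)$ is tight, by the first part of \eqref{eq:critical}. Since $G$ is not special, $P\setminus J$ is a single block $F_l$. But then $0\neq\Gamma_l\subset\spn G$, contradicting the second part of \eqref{eq:critical}.

\emph{There is an index $j\in J\cap N$.} By \eqref{eq:critical} we have $R(J)=R_G$, so the $j$-th entry of every relation in $R(J)$ lies in $\Gamma_j\cap\spn G=0$. Hence $qe(J\setminus\{j\})=qe(J)=|J\setminus\{j\}|$. By \eqref{eq:indep} this forces $J=\{j\}$, that is, $G$ is a flat of $F_j$.

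If $G$ is not special in $F_j$, then $\sigma_G(w)\geq\sigma_G(w_j)>0$. If it is special in $F_j$, apply Proposition \ref{prop:alternative} to the solid set $F_j$, the flat $G$ and the subspace $\Gamma_j$. In alternative (a) the block whose span contains $\Gamma_j$ is different from $G$, by \eqref{eq:critical}. Lemma \ref{lem:extend} would then make $G$ special in $E$. So alternative (b) holds. It provides a form $h\in\spn G$ to which Lemma \ref{lem:move} applies, and the resulting canonical weight has $\sigma_G\geq\eps$.
\end{proof}

\section{The Kodaira dimension of $X_q(\cA)$}\label{sec:kod}

We first settle the uniruled range.

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\cA$ is solid, Theorem \ref{thm:weights} and \eqref{eq:section} with $m=1$ give a non-zero section of $qD$. By Proposition \ref{prop:can} it pulls back to a non-zero $q$-canonical form on $X$. So (4) implies (3). Clearly (3) implies (2), and (2) implies (1) because a smooth projective uniruled variety has no pluricanonical forms. If $\cA$ is not solid, then $E$ has at least two components, and $X_q(\cA)$ is uniruled by Proposition \ref{prop:rcfibres}.
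\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The first assertion is Lemma \ref{lem:components}. The map is dominant with rationally connected general fibre by Proposition \ref{prop:rcfibres}, the case $k=1$ being trivial. Its target has non-negative Kodaira dimension by Theorem \ref{thm1}, so it is not uniruled. These two properties characterise the maximal rationally connected fibration. The target is a point if and only if every component is a singleton. By Lemma \ref{lem:components} this means that the partition into singletons is independent, which is equivalent to $\cA$ being sparse.
\end{proof}

From now on $\cA$ is solid. Let $K\subset\cc(\pp(V))$ be the field generated by all ratios of two sections of a common multiple of $D$. By Proposition \ref{prop:can},
\[
\Kod\left(X_q(\cA)\right)=\operatorname{trdeg}_\cc K .
\]
Choose a basis for the guts of each block of each polygon. Let $\mathcal H$ be the finite set consisting of these linear forms together with the $\ell_i$.

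\begin{lemma}\label{lem:position}
Let $P$ be a polygon. Every $h\in\mathcal H$ lies in the span of a unique block $P(h)$ of $P$. If $Q\neq P$ is another polygon, then this block is the same for all $h$ in the guts of the blocks of $Q$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:tight}(2). Existence is clear for the $\ell_i$ and for the guts of the blocks of $P$. For $Q\neq P$, take $F\in P$ and $R\in Q$ with $F\cup R=E$, using Corollary \ref{cor:twopolygons}. By \eqref{eq:guts} the guts of all blocks of $Q$ lie in $\spn{E\setminus R}\subset\spn F$.
\end{proof}

We say that a polygon $P$ \emph{separates} $h,h'\in\mathcal H$ if $P(h)\neq P(h')$, and we write $h\sim h'$ if no polygon separates them. By the lemma, the chosen basis vectors of the guts of any one block are equivalent to each other.

\begin{proposition}\label{prop:ratios}
If $h\sim h'$, then a positive power of $h'/h$ belongs to $K$.
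\end{proposition}

\begin{proof}
Let $w$ be an interior canonical weight. If $h$ is not proportional to any $\ell_i$, then it lies in the guts of a block $F_j$ of some polygon. Applying Proposition \ref{prop:glue} to that polygon with $h_j=h$ gives a canonical weight that is positive at $h$. After averaging with it, we may assume in this case that $w(h)>0$.

We claim that $w'=w+\eps(\delta_{h'}-\delta_h)$ is a canonical weight for small rational $\eps>0$. Conditions (W1) and (W2) hold, and so does (W3) for the flats that are not special. It remains to show that if $G$ is special and $h\in\spn G$, then $h'\in\spn G$. Write $G=F_J$ for a polygon $P$ as in Lemma \ref{lem:tight}. By part (2) of that lemma, applied to $\{G\}\cup(P\setminus J)$, the span of a block outside $J$ meets $\spn G$ only in $0$. So $P(h')=P(h)\subset G$, and the claim follows.

For $m$ sufficiently divisible, the sections \eqref{eq:section} given by $w'$ and $w$ have ratio $(h'/h)^{m\eps}$.
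\end{proof}

Fix a general $v\in V$. For $u\in V$ and $h\in\mathcal H$ put $c_u(h)=h(u)/h(v)$, and consider the linear subspace
\[
T_v=\left\{u\in V\mid c_u(h)=c_u(h')\text{ whenever }h\sim h'\right\}.
\]
The projective space $\pp(T_v)$ is the closure of the fibre through $v$ of the rational map given by all the ratios in Proposition \ref{prop:ratios}.

\begin{proposition}\label{prop:tangent}
We have
\[
T_v/\cc v=\bigoplus_{P\text{ polygon}}\left(S_P(v)\cdot v\right)/\cc v .
\]
\end{proposition}

\begin{proof}
Let $u\in T_v$ and let $P=\{F_1,\ldots,F_k\}$ be a polygon. The function $c_u$ takes a single value $s_j$ on the chosen basis of $\Gamma_j$, so $u$ and $s_jv$ agree on $\Gamma_j$. For $\rho\in R(P)$ we get $\sum s_j\rho_j(v)=\sum\rho_j(u)=0$, that is, $s\in S_P(v)$. This defines a linear map
\[
\theta:T_v\longrightarrow\bigoplus_{P\text{ polygon}}S_P(v)/\cc(1,\ldots,1).
\]
If $s\in S_P(v)$ and $u=s\cdot v$, then $c_u(h)=s_j$ whenever $P(h)=F_j$. Hence $u\in T_v$. The component of $\theta(u)$ at $P$ is the class of $s$, and its other components vanish by Lemma \ref{lem:position}. It remains to prove that $\ker\theta=\cc v$.

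Let $\theta(u)=0$. We show that $c_u(h)=c_u(h')$ for all $h,h'\in\mathcal H$, by induction on the number of polygons separating $h$ and $h'$. If there are none, this holds because $u\in T_v$. Otherwise let $P$ separate them, with $F=P(h)$ and $F'=P(h')$. Choose $\gamma,\gamma'\in\mathcal H$ in the guts of $F$ and $F'$ respectively. Then $c_u(\gamma)=c_u(\gamma')$, because $\theta(u)=0$.

The polygon $P$ does not separate $h$ and $\gamma$. Suppose that a polygon $Q\neq P$ does, and take $F''\in P$ and $R\in Q$ with $F''\cup R=E$. By \eqref{eq:guts} we have $\gamma\in\spn R$, so $h\notin\spn R$. Hence $F\not\subset R$, which forces $F=F''$. Then $F'\subset R$ and $h'\in\spn R$, so $Q$ separates $h$ and $h'$. Thus strictly fewer polygons separate $h$ and $\gamma$ than separate $h$ and $h'$, and $c_u(h)=c_u(\gamma)$ by induction. In the same way $c_u(h')=c_u(\gamma')$, which completes the induction.

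Since $\mathcal H$ spans $V^*$ and $c_u$ is constant on it, $u$ is a multiple of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{prop:ratios} gives $\operatorname{trdeg}K\geq r-1-\dim\pp(T_v)$. For the reverse inequality, fix finitely many ratios of sections that generate $K$, and take $v$ general. By Proposition \ref{prop:nef} their differentials at $v$ vanish on $S_P(v)\cdot v$ for every polygon $P$, and hence on $T_v$ by Proposition \ref{prop:tangent}. So $\operatorname{trdeg}K\leq r-1-\dim\pp(T_v)$. The same two propositions give
\[
\dim\pp(T_v)=\sum_{P\text{ polygon}}\left(\frac{q-1}{q}\,|P|-1\right),
\]
which is the asserted formula. Each summand is an integer because $|P|=qe(P)$, and it is positive because $|P|\geq3$. By Lemma \ref{lem:tight}, a polygon exists as soon as there is a tight partition with at least three blocks.

Finally, the ratios in Proposition \ref{prop:ratios} are constant on a general fibre of the Iitaka fibration of $X$. The image of this fibre in $\pp(V)$ is therefore contained in some $\pp(T_v)$, and the two have the same dimension.
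\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Theorems \ref{thm1} and \ref{thm2} involve only the rank function. An irreducible arrangement is solid if and only if $q\geq\tau$, and it has no tight partition if $q>\tau$. For a partition with $k\geq2$ blocks we have
\[
k\leq\sum\rk F_j=r+e(P)\leq(r+1)e(P).
\]
Equality throughout means that the blocks are singletons and $n=r+1$. By irreducibility the unique relation among the $\ell_i$ then involves all of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $q=2$, a connected set of edges covering $m$ vertices has $f=2m-3$, and splitting a set of edges into its connected pieces lowers the sum of the values of $f$. So $\hf(A)$ is the minimum of $\sum(2m_j-3)$ over the partitions of $A$, where $m_j$ is the number of vertices covered by the $j$-th block. By the theorem of Lov\'asz and Yemini \cite{LY}, this is the rank of $A$ in the generic rigidity matroid of the plane.

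Sparsity says that $\hf(E)=|E|$. By Lemma \ref{lem:components}, solidity says that $\sqcap(A,E\setminus A)>0$ for all non-empty proper $A$, which is connectedness of the matroid. The first two assertions now follow from Theorems \ref{thm3} and \ref{thm1}. Jackson and Jord\'an \cite{JJ} proved that a $3$-connected graph is generically globally rigid in the plane if and only if its rigidity matroid is connected, and this gives the third.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Lines]
Let $r=3$ and let $\cA$ be solid. By Lemma \ref{lem:tight}(2), a tight partition with at least three blocks has at most one block of rank two. The partition into singletons is tight exactly when $(q,n)=(2,6)$ or $(4,4)$. The partition into the lines through a multiple point and the $s$ remaining single lines is tight exactly when $(q,s)=(2,3)$ or $(3,2)$. The first two cases give K3 surfaces and the last two give elliptic fibrations. All other solid line arrangements give surfaces of general type, cf.\ \cite{Hi, BHH}.
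\end{example}

\begin{example}[An Iitaka fibration not given by the $\ell_i$]
Let $q=2$ and let $V^*$ have basis $u_0,u_1,y_1,\ldots,y_m$. For each $a$ take a triple of forms $y_a+\lambda_{ab}(u_0,u_1)$, $b=1,2,3$, with the $\lambda_{ab}$ general linear forms. A set of $p+t$ forms meeting exactly $p$ triples has rank $p+\min(2,t)$.

For $m\leq3$ the arrangement is sparse, so the cover is rationally connected. For $m=4$ every non-empty proper subset is sparse and the partition into singletons has $d=0$. So the arrangement is solid, this partition is a polygon, and the Kodaira dimension is $0$.

For $m\geq5$ the arrangement is solid by Lemma \ref{lem:components}, because any four triples form a solid set. Each triple, split into singletons, forms a polygon together with its complement. These $m$ polygons show that the Kodaira dimension is at most $1$. The guts of each large block is the span of $u_0$ and $u_1$, so by Proposition \ref{prop:ratios} the Kodaira dimension equals $1$ and the Iitaka fibration is induced by $u_1/u_0$. Here any two hyperplanes of the arrangement are separated by a polygon, so the guts cannot be left out of $\mathcal H$.
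\end{example}

\begin{example}[The first non-zero plurigenus]\label{ex:index}
Let $q\geq3$ and consider the system
\[
\sum_{b=1}^{q-1}x_{1,b}^q=\sum_{b=1}^{q-1}x_{2,b}^q=\cdots=\sum_{b=1}^{q-1}x_{q+1,b}^q .
\]
The corresponding Kummer cover is birational to $Y^{q+1}/\mu_q$. Here $Y\subset\pp^{q-1}$ is the Fermat hypersurface $x_0^q=x_1^q+\cdots+x_{q-1}^q$, which has trivial canonical bundle, and $\mu_q$ scales the coordinate $x_0$ in every factor.

At each of its fixed points, a non-trivial element of $\mu_q$ has $q+1$ equal non-trivial eigenvalues. The quotient therefore has canonical singularities, by the Reid--Tai criterion \cite{Re}. The group acts faithfully on the volume form of $Y^{q+1}$. Hence the $m$-th plurigenus of the cover is $1$ if $q$ divides $m$, and $0$ otherwise.
\end{example}

\begin{thebibliography}{BHH}

\bibitem[BM]{BM} I. Barros and S. Mullane, \emph{The Kodaira classification of the moduli of hyperelliptic curves}, with an appendix by I. Schwarz, arXiv:2106.13774.

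\bibitem[BHH]{BHH} G. Barthel, F. Hirzebruch and T. H\"ofer, \emph{Geradenkonfigurationen und Algebraische Fl\"achen}, Vieweg, 1987.

\bibitem[Ba]{Ba} V. Batyrev, \emph{Canonical models of toric hypersurfaces}, Algebr. Geom. \textbf{10} (2023), arXiv:2008.05814.

\bibitem[CE]{CE} W. Cunningham and J. Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. \textbf{32} (1980), 734--765.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and Geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 113--140.

\bibitem[Hu]{Hu} B. Hunt, \emph{Coverings and ball quotients with special emphasis on the $3$-dimensional case}, Bonner Math. Schriften \textbf{174}, 1986.

\bibitem[Is]{Is} S. Ishii, \emph{The minimal model theorem for divisors of toric varieties}, Tohoku Math. J. \textbf{51} (1999), 213--226.

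\bibitem[JJ]{JJ} B. Jackson and T. Jord\'an, \emph{Connected rigidity matroids and unique realizations of graphs}, J. Combin. Theory Ser. B \textbf{94} (2005), 1--29.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LY]{LY} L. Lov\'asz and Y. Yemini, \emph{On generic rigidity in the plane}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 91--98.

\bibitem[Pe]{Pe} H. Perfect, \emph{A generalization of Rado's theorem on independent transversals}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 513--515.

\bibitem[Po]{Po} P. Pokora, \emph{Hirzebruch-type inequalities viewed as tools in combinatorics}, arXiv:1808.09167.

\bibitem[Ra]{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, in: Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Amer. Math. Soc., 1987, 345--414.

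\bibitem[Sch]{Sch} A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[U]{U} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. \textbf{439}, Springer, 1975.

\bibitem[Zh]{Zh} Q. Zhang, \emph{Rational connectedness of log $\qq$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
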